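\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Pb}{\mathcal{P}_\beta}

\title{How long can selfish routing be bad?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the price of anarchy (PoA) of non-atomic congestion games over the whole
range of the total demand $T$, for fixed demand proportions. For BPR cost functions
of degree $\beta$ we characterize, up to approximation, all functions that occur as
$T\mapsto\PoA(T)$. They also bound the PoA of all games with polynomial cost
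functions of degree at most $\beta$. It follows that the classical worst case cannot
persist. With affine or concave costs, the geometric mean of the PoA over a demand
range $[T_0,RT_0]$ is at most $2/(e\ln2)+O(1/\ln R)$ in every network. The constant
$2/(e\ln 2)\approx1.0615$ takes the place of $4/3$ and is best possible. We find the
optimal constant for every $\beta$, and for every level $\rho$ the exact maximal
width of a demand range on which the PoA can stay above $\rho$. For polynomial costs,
the logarithmic measure of the inefficient demands is bounded in terms of the size of
the game, whatever the coefficients are. Finally, we prove the decay law
$\PoA=1+O(T^{-2\beta})$ conjectured by O'Hare, Connors and Watling for all BPR games
with fixed demand proportions.
\end{abstract}

\tableofcontents

\section{Introduction}

Tolls and route guidance are expensive. A city that considers them needs to know how
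much travel time is lost because drivers choose their own routes. The usual measure
is the \emph{price of anarchy} (PoA), the cost of a Wardrop equilibrium divided by
the minimum cost. Its worst case is $4/3$ for affine cost functions and about $2.15$
for the quartic BPR functions used in practice \cite{RT,R03}. Computations on street
networks typically give much smaller values \cite{YGJ,OCW}. The largest value that
Wu, M\"ohring, Chen and Xu \cite{WMCX} tabulate for central Beijing is $1.13$.

Pigou's game suggests a reason. It has two parallel arcs with costs $x$ and $1$. Its
PoA is $1$ for demand $T\le1/2$, rises to $4/3$ at $T=1$, and equals $T/(T-1/4)$
afterwards. The worst case is the tip of a narrow peak.

The two flanks of this picture are well understood. For polynomial costs the PoA of
a fixed game tends to $1$ in light and in heavy traffic \cite{CCMS,WMCX}. Wu et al.\
infer from their experiments that much more is true, namely that inefficiency is
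confined to a small range of demands. Limit theorems cannot show this, since their
thresholds depend on the game. A large network may contain many Pigou-like parts
that peak at different demands. Can these peaks merge into a plateau near $4/3$? How
high can a plateau be, how wide, and which shapes can occur at all? This paper
answers these questions.

\subsection{Our contributions}

We scale a fixed demand vector by a factor $T$. The main results hold for all games
whose cost functions are concave functions of $x^\beta$. This covers polynomials of
degree at most $\beta$ with non-negative coefficients and, for $\beta=1$, all concave
functions. Throughout, we put
\begin{equation}\label{eq:const}
\lambda:=(\beta+1)^{1/\beta},\qquad \ell:=\ln\lambda,\qquad
\alpha_\beta:=\Big(1-\frac{\beta}{(\beta+1)\lambda}\Big)^{-1},\qquad
S_\beta:=\frac{\lambda}{e\,\ell}.
\end{equation}
Here $\alpha_\beta$ is the classical worst-case PoA \cite{R03}.

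\emph{All PoA curves.} The PoA curves of BPR games and their limits are exactly the
functions $\lambda T\Phi'(T)/\Phi(\lambda T)$, where $\Phi$ is convex and $\Phi(T)/T$
is concave in $T^\beta$ (Theorem~\ref{thm:curves}). The main step is to build, for
every such $\Phi$, networks with one origin-destination (O/D) pair that approximate
it. Worst-case questions about several demand levels at once thus become questions
about one function of one variable.

\emph{The PoA for typical demand.} In every game, the geometric mean of the PoA over
$[T_0,RT_0]$ is at most $S_\beta\exp(\beta\ell^2/(2\ln R))$
(Theorem~\ref{thm:mean}). Parallel arcs show that $S_\beta$ is optimal
(Theorem~\ref{thm:tight}). We have $S_1\approx1.061$ and $S_4\approx1.367$. For
affine costs, the share of travel time that is wasted can be $25\%$ at one demand,
but its average over a wide range is at most about $5.8\%$.

\emph{The exact width of a plateau.} For every level $\rho$ we determine the widest
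demand range on which the PoA can stay above $\rho$ (Theorem~\ref{thm:width}). The
width is finite precisely when $\rho>S_\beta$. This interpolates exactly between
$\alpha_\beta$ and $S_\beta$.

\emph{The total amount of inefficiency.} For polynomial costs, the area
$\int(\PoA-1)\,dT/T$ is bounded by a polynomial in the size of the game,
independently of coefficients and demand proportions (Theorem~\ref{thm:size}). For
BPR costs we obtain a linear bound, and an identity that links the total loss to the
detours that users take (Theorem~\ref{thm:area}). We also settle the decay rate for
BPR costs (Theorem~\ref{thm:tail}).

\subsection{Related work}

The bounds $4/3$ and $\alpha_\beta$ are due to Roughgarden and Tardos \cite{RT} and
Roughgarden \cite{R03}; see \cite{CSS} for concave costs. Benita et al.\ \cite{BBMPV}
improve them when free-flow detours are bounded. All these results concern one
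demand level at a time.

The closest predecessor in spirit is Friedman \cite{F}, who first bounded the PoA for
\emph{most} demands. For general cost functions, and for most demands in $[T/2,T]$,
his bound is logarithmic in the ratio of the equilibrium costs at $T$ and $T/2$. For
degree $\beta$ this gives $O(\beta)$ and does not improve on $\alpha_\beta$. In the
stochastic demand model of \cite{WDC}, route choices do not adapt to the realized
demand, and the deterministic worst case remains a special case.

The limit analysis was begun by Colini-Baldeschi et al.\ \cite{CCS,CCMS}. They also
gave a network whose PoA stays away from $1$ for all demands. Wu et al.\ \cite{WMCX}
proved convergence to $1$ for regularly varying costs and arbitrary growth patterns
of the demand. For BPR costs they obtained the rate $o(T^{-\beta})$, and they showed
that the rate $O(T^{-2\beta})$ conjectured by O'Hare et al.\ \cite{OCW} fails when
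different demands grow at different speeds. Rates for special networks appear in
\cite{CCMS,WMCX}.

For intermediate demand, earlier results are local. They describe kinks, smoothness
and the shape between break points \cite{OCW,CDS,CDS2,WSW}, and some of the affine
theory fails for quartic costs \cite{DA}. We use two known facts from this line of
work. The derivative of the minimum potential is the equilibrium cost per unit of
demand \cite{CDS}. For BPR costs, social optima are rescaled equilibria
\cite{RT,OCW,CDS}.

Some tools are classical as well. The number $S_\beta$ is Specht's ratio \cite{Sp}
at $\beta+1$. The threshold in Theorem~\ref{thm:width} corresponds to the $1/e$
criterion for oscillation of delay equations \cite{GL}. Our networks are inspired by
Roughgarden's Braess graphs \cite{R06}, and Theorem~\ref{thm:tail} uses conformal
decompositions \cite{Ro69}.

\subsection{Outline of the paper}

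Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the main
results, and Section~\ref{sec:bpr} refines them for BPR functions.
Section~\ref{sec:summary} discusses their scope. The proofs are in the Appendix.

\section{Model and preliminaries}\label{sec:model}

\subsection{Games and their PoA curves}

A \emph{game} has a set $A$ of $m$ resources and $K$ groups of users. Group $k$ has a
finite non-empty set $\mathcal S_k$ of strategies, which are non-empty subsets of
$A$. Resource $a$ has a continuous, non-decreasing cost function $\tau_a\ge0$. In a
routing game, resources are arcs, groups are O/D pairs, and strategies are paths.

Fix \emph{proportions} $d_k\ge0$ with $\sum_kd_k=1$. A \emph{profile} for total
demand $T>0$ is a vector $f\ge0$ with $\sum_{s\in\mathcal S_k}f_s=Td_k$ for all $k$.
The set of these profiles is $F(T)=T\cdot F(1)$. With loads $f_a=\sum_{s\ni a}f_s$,
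the social cost and the potential are
\[
C(f)=\sum_af_a\tau_a(f_a),\qquad B(f)=\sum_a\int_0^{f_a}\tau_a(x)\,dx .
\]
In an \emph{NE profile} $\tilde f$ (a Wardrop equilibrium), every group uses only its
cheapest strategies. These profiles are the minimizers of $B$ on $F(T)$ \cite{BMW}
and have a common cost $\NE(T)$. An \emph{SO profile} $f^*$ minimizes $C$, at cost
$\SO(T)$. We put $\Phi(T):=\min_{F(T)}B$ and call the continuous function
$\PoA(T):=\NE(T)/\SO(T)$ a \emph{PoA curve} of the game.

\begin{definition}
Let $\beta>0$. A game is \emph{$\beta$-concave} if $\tau_a(x)=\varphi_a(x^\beta)$
with $\varphi_a\not\equiv0$ concave for each $a$. It is a \emph{BPR game} if
$\tau_a(x)=\eta_a+\gamma_ax^\beta$ with $\eta_a\ge0$ and $\gamma_a>0$ for each $a$.
\end{definition}

The cost functions of a $\beta$-concave game are positive on $(0,\infty)$. They need
not be differentiable or regularly varying.

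\subsection{Admissible functions}

\begin{definition}
$\Pb$ is the set of convex functions $\Phi:(0,\infty)\to(0,\infty)$ such that
$\Phi(T)=T\,V(T^\beta)$ with $V$ concave. For $\Phi\in\Pb$ let
\[
E(T):=\frac{T\Phi'(T)}{\Phi(T)},\qquad
P_\Phi(T):=\frac{\lambda T\,\Phi'(T)}{\Phi(\lambda T)} .
\]
\end{definition}

These derivatives exist. Concavity of $V$ gives $\Phi'_+\le\Phi'_-$ and convexity
gives the reverse inequality, so $\Phi$ is $C^1$. Since $V$ is positive and concave,
$V$ is non-decreasing and $V(y)/y$ is non-increasing. With $y=T^\beta$ we obtain
\begin{equation}\label{eq:E}
E(T)=1+\beta\frac{yV'(y)}{V(y)}\in[1,\beta+1],\qquad
\ln P_\Phi(e^t)=\ell+\ln E(e^t)-\int_t^{t+\ell}E(e^u)\,du .
\end{equation}

\begin{lemma}\label{lem:basic}
In a $\beta$-concave game, $\Phi\in\Pb$, $\NE(T)=T\Phi'(T)$ and
$\SO(T)\ge\Phi(\lambda T)/\lambda$. Hence $\PoA\le P_\Phi$. Both inequalities are
equalities in a BPR game.
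\end{lemma}

\section{Our main results}\label{sec:main}

\subsection{The class of all PoA curves}

Lemma~\ref{lem:basic} gives two restrictions on $\Phi$. There are no others.

\begin{theorem}\label{thm:curves}
The following are equivalent for a function $P$ on $(0,\infty)$.
\begin{itemize}
\item[a)] $P$ is a locally uniform limit of PoA curves of BPR games of degree $\beta$.
\item[b)] $P$ is a locally uniform limit of PoA curves of BPR routing games of degree
$\beta$ on acyclic networks with one O/D pair.
\item[c)] $P=P_\Phi$ for some $\Phi\in\Pb$.
\end{itemize}
Every PoA curve of a $\beta$-concave game is pointwise at most such a function.
\end{theorem}

Consider any monotone, continuous functional of the PoA curve on a compact demand
range, such as a mean or the minimum. By the theorem, its supremum over all
$\beta$-concave games equals its supremum over the curves $P_\Phi$.

\subsection{The PoA for typical demand}

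\begin{theorem}\label{thm:mean}
Consider a $\beta$-concave game with arbitrary proportions.
\begin{itemize}
\item[a)] For all $T_0>0$ and $R>1$,
\[
\frac1{\ln R}\int_{T_0}^{RT_0}\ln\PoA(T)\,\frac{dT}T\ \le\
\ln S_\beta+\frac{\beta\ell^2}{2\ln R}.
\]
\item[b)] Let $T$ be random, let $w$ be the density of $\ln T$, and put
$\bar w(t):=\frac1\ell\int_{t-\ell}^tw$. Then
\[
\mathbb E[\ln\PoA(T)]\le\ln S_\beta+\int w\ln\frac{w}{\bar w}.
\]
If $\ln T$ is normal with variance $\sigma^2$, the last term is at most
$\ell^2/(6\sigma^2)$.
\end{itemize}
\end{theorem}

By Jensen's inequality, $\mathbb E[\SO/\NE]\ge\exp(-\mathbb E[\ln\PoA])$. So the mean
wasted share $1-\SO/\NE$ is at most $1-1/S_\beta+O(1/\ln R)$ in a). Random
proportions can be handled in b) by conditioning on them.

\begin{theorem}\label{thm:tight}
For every $\epsilon>0$ there are $n_0\in\mathbb N$ and $q>1$ with the following
properties.
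\begin{itemize}
\item[a)] Some $\beta$-concave game on $n_0$ parallel arcs has
$\PoA(T)\ge S_\beta-\epsilon$ for all $T>0$.
\item[b)] For every $n>n_0$, some BPR game on $n$ parallel arcs has
$\PoA\ge S_\beta-\epsilon$ on an interval $[T_0,q^{\,n-n_0}T_0]$.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:mean}a) and \ref{thm:tight}a) determine how much inefficiency can
last forever when regular variation is dropped.

\begin{corollary}
The supremum of $\liminf_{T\to\infty}\PoA(T)$ over all $\beta$-concave games is
$S_\beta$. In particular, it is $2/(e\ln2)$ for concave cost functions.
\end{corollary}

\subsection{The exact width of a plateau}

For $1<\rho\le\alpha_\beta$, let $\psi:\mathbb R\to\mathbb R$ be the continuous
function with
\begin{equation}\label{eq:psi}
\psi(u)=e^{-u}-\lambda\Big(1-\frac1\rho\Big)\quad(u\le0),\qquad
\psi'(u)=-\frac\rho\lambda\,\psi(u-\ell)\quad(u\ge0).
\end{equation}
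It is $C^1$, and it is obtained in closed form by integrating over
$[0,\ell],[\ell,2\ell],\dots$ in turn. For example,
$\psi(u)=\psi(0)-\rho(1-e^{-u})+(\rho-1)u$ on $[0,\ell]$. Put
\[
D(\rho):=\inf\{u\ge0:\ -\psi'(u)\ge(\beta+1)\psi(u)\}\in[0,\infty].
\]

\begin{theorem}\label{thm:width}
Let $\rho>1$, $T_0>0$ and $1\le R<\infty$.
\begin{itemize}
\item[a)] If a $\beta$-concave game has $\PoA\ge\rho$ on $[T_0,RT_0]$, then
$\rho\le\alpha_\beta$ and $\ln R\le D(\rho)$.
\item[b)] If $\rho\le\alpha_\beta$ and $\ln R\le D(\rho)$, then for every
$\epsilon>0$ some BPR routing game with one O/D pair has $\PoA\ge\rho-\epsilon$ on
$[T_0,RT_0]$.
\item[c)] For $\rho\le\alpha_\beta$, we have $D(\rho)=\infty$ if and only if
$\rho\le S_\beta$.
\end{itemize}
\end{theorem}

PoA curves are continuous. So if $D(\rho)=\ln R$, then $\rho$ is exactly the supremum
of $\min_{[T_0,RT_0]}\PoA$ over all $\beta$-concave games. Table~\ref{tab} lists some
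rounded values. With affine costs, more than half of the drop from $4/3$ to $S_1$
has already occurred at $R=4$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
 & $\lambda$ & $R=1$ & $R=\lambda$ & $R=\lambda^2$ & $R\to\infty$\\
\midrule
$\beta=1$ & $2$ & $1.333$ & $1.206$ & $1.156$ & $1.061$\\
$\beta=4$ & $1.495$ & $2.151$ & $1.742$ & $1.596$ & $1.367$\\
\bottomrule
\end{tabular}
\caption{The highest PoA that can be sustained while the demand grows by a factor $R$.}
\label{tab}
\end{table}

\subsection{The total amount of inefficiency}

Below the level $S_\beta$ a plateau can be arbitrarily wide. With polynomial costs
this requires a large game.

\begin{theorem}\label{thm:size}
For each integer $\beta\ge1$ there is a constant $c_\beta$ such that
\[
\int_0^\infty\big(\PoA(T)-1\big)\frac{dT}T\le c_\beta\,m^2K^2\ln(2K)
\]
for all proportions and all games whose cost functions are non-zero polynomials of
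degree at most $\beta$ with non-negative coefficients.
\end{theorem}

The limit theorems of \cite{CCMS,WMCX} place the demands with $\PoA\ge1+\epsilon$ in
an interval that depends on the coefficients. Theorem~\ref{thm:size} bounds their
logarithmic measure by $c_\beta m^2K^2\ln(2K)/\epsilon$ for all coefficients at once.

\section{Results for games with BPR cost functions}\label{sec:bpr}

\subsection{Inefficiency and detours}

In a BPR game the equilibrium loads are unique. Let $H(T):=\sum_a\eta_a\tilde f_a/T$
be the mean free-flow cost of the routes used at equilibrium. Its growth measures the
detours that congestion causes, and it can be read off without computing an optimum.

\begin{theorem}\label{thm:area}
In a BPR game, $H$ is non-decreasing and bounded, and the following hold.
\begin{itemize}
\item[a)] $\displaystyle\int_0^\infty\frac{\NE(T)-\SO(T)}{T}\,\frac{dT}T
=(1-\ell)\big(H(\infty)-H(0^+)\big)$.
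\item[b)] If $T_0<T_1$ and $H(T_0)>0$, then
$\displaystyle\int_{T_0}^{T_1}(\PoA-1)\frac{dT}T\le
(1-\ell)\ln\frac{H(\lambda T_1)}{H(T_0)}$. The factor $1-\ell$ is optimal.
\item[c)] $\displaystyle\int_0^\infty(\PoA-1)\frac{dT}T\le(1-\ell)(\beta+1)\,mK$.
For $K=1$, linear growth in $m$ is optimal.
\end{itemize}
\end{theorem}

For example, let $\beta=4$ and suppose that congestion never lengthens the mean
free-flow time by more than $50\%$. Then the whole area under $\PoA-1$ is less than
$0.25$, however large the network is.

\subsection{The decay rate}

\begin{theorem}\label{thm:tail}
Consider a BPR game.
\begin{itemize}
\item[a)] For fixed proportions, $\PoA(T)=1+O(T^{-2\beta})$ as $T\to\infty$.
\item[b)] There is a constant $c$, independent of the proportions, with
$\PoA(T)\le1+c\,T^{-\min\{2\beta,\,\beta+1\}}$ for all $T\ge1$.
\end{itemize}
\end{theorem}

Part a) proves the conjecture of \cite{OCW} for proportional growth. Part b) applies
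to arbitrary demand sequences and improves the rate $o(T^{-\beta})$ of \cite{WMCX}.
The examples in \cite{WMCX} show that neither exponent can be improved.

\section{Summary}\label{sec:summary}

We have described all PoA curves of BPR games, up to approximation, and derived from
them the highest PoA that a $\beta$-concave game can sustain over a given demand
range. Over wide ranges the relevant constant is $S_\beta$ and not $\alpha_\beta$.
Games with polynomial costs can stay near $S_\beta$ for long only if they are large.

Two limits of these results should be noted. First, the gain is largest for small
degrees, since $\alpha_\beta/S_\beta\to e$ as $\beta\to\infty$. Second, the
network-independent bounds need the demands to scale together. Otherwise one can keep
a Pigou game at its worst demand and raise $T$ on a separate, almost free arc.

We do not know the optimal dependence on $m$ and $K$ in Theorem~\ref{thm:size}, or on
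$K$ in Theorem~\ref{thm:area}c). It is also open what replaces $S_\beta$ for an
arbitrary class of cost functions.

\appendix
\section{Appendix: mathematical proofs}

We write $x_+:=\max\{x,0\}$. We use two standard facts about convex functions on an
open interval \cite[Theorems 10.9 and 25.7]{Ro70}. A pointwise bounded sequence has a
locally uniformly convergent subsequence. If differentiable convex functions converge
pointwise to a differentiable function, then their derivatives converge locally
uniformly. In particular, if $\Phi_n\to\Phi$ pointwise within $\Pb$, then
$P_{\Phi_n}\to P_\Phi$ locally uniformly.

\subsection{Proof of Lemma~\ref{lem:basic}}

The function $\Phi$ is positive. It is convex because $B$ is convex and a convex
combination of profiles is a profile for the combined demand. Moreover,
\[
\frac{\Phi(T)}T=\min_{z\in F(1)}\sum_az_a\int_0^1
\varphi_a\big(T^\beta z_a^\beta u^\beta\big)\,du
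\]
is a minimum of concave functions of $T^\beta$. So $\Phi\in\Pb$.

Let $\tilde f$ be an NE profile for $T$. The function $T'\mapsto B(T'\tilde f/T)$ is
at least $\Phi(T')$, with equality at $T'=T$. So the two derivatives at $T$ agree,
which gives $\Phi'(T)=C(\tilde f)/T$.

Since $\int_0^1(\lambda u)^\beta du=1$, Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\frac1\lambda\int_0^{\lambda x}\tau_a
=x\int_0^1\varphi_a\big((\lambda u)^\beta x^\beta\big)\,du\le x\,\tau_a(x),
\end{equation}
with equality if $\varphi_a$ is affine. Thus $C(f)\ge B(\lambda f)/\lambda$, with
equality in BPR games. Minimizing over $F(T)$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:curves}}

The last assertion follows from Lemma~\ref{lem:basic}, and b) trivially implies a).

\textbf{a) implies c).} By Lemma~\ref{lem:basic}, $P=\lim P_{\Phi_n}$ with
$\Phi_n\in\Pb$. We may normalize $\Phi_n(1)=1$. By \eqref{eq:E}, $\Phi_n(T)$ then lies
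between $T$ and $T^{\beta+1}$. So a subsequence converges to a positive function
$\Phi$. Convexity and concavity pass to the limit. Hence $\Phi\in\Pb$ and $P=P_\Phi$.

\textbf{c) implies b).} Let $\Phi\in\Pb$, let $J\subset(0,\infty)$ be compact, and
let $\epsilon>0$. It suffices to find a BPR network whose minimum potential lies
between $(1-\epsilon)\Phi$ and $(1+2\epsilon)\Phi$ on $J$. Write
\[
Q_{h,g}(T):=hT+\frac{(gT)^{\beta+1}}{\beta+1}.
\]

\emph{Step 1: finitely many majorants.} Each tangent of $V$ has non-negative slope
and intercept. So for every $T$ there are $h,g\ge0$ with $Q_{h,g}\ge\Phi$ everywhere
and equality at $T$. By compactness there are finitely many pairs $(h_i,g_i)$ with
\begin{equation}\label{eq:cover}
Q_{h_i,g_i}\ge\Phi\ \text{ on }(0,\infty),\qquad
\min_iQ_{h_i,g_i}<(1+\epsilon)\Phi\ \text{ on }J.
\end{equation}
Increasing the $g_i$ slightly preserves \eqref{eq:cover}. So we may assume that they
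are positive rationals, and write $g_i=M/r_i$ with positive integers $M$ and $r_i$.
Put $r:=\max_ir_i$.

\emph{Step 2: mixtures are majorants too.} Let $(z_i)$ be a probability vector,
$h=\sum_iz_ih_i$ and $g=\sum_iz_ig_i$. Given $T$, put $T_i:=gT/g_i$ and
$z_i':=z_ig_i/g$. Then $\sum_iz_i'=1$ and $z_i'T_i=z_iT$. Convexity of $\Phi$ gives
\begin{equation}\label{eq:mix}
\Phi(T)\le\sum_iz_i'\Phi(T_i)\le\sum_iz_i'Q_{h_i,g_i}(T_i)=Q_{h,g}(T).
\end{equation}

\emph{Step 3: the network.} We use a line of congested junctions with bypasses of
several lengths. Let $N>r$. For $j=1,\dots,N$ there is a \emph{junction arc}
$(v_j,w_j)$ with cost $M^{\beta+1}x^\beta/N$. Identify all $w_j$ with $j\le0$ with
the origin, and all $v_j$ with $j>N$ with the destination. For each $i$ and each $j$
with $1-r_i\le j\le N$ there is a \emph{bypass} $(w_j,v_{j+r_i})$ of type $i$, with
length $r_i$ and constant cost $h_ir_i/N$. This network is acyclic. Let $\Phi_N$ be
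its minimum potential.

\emph{Step 4: upper bound.} The $N+r_i$ bypasses of type $i$ and the junction arcs
split into $r_i$ arc-disjoint paths from the origin to the destination, one for each
residue class modulo $r_i$. Sending $T/r_i$ along each of them gives
\[
\Phi_N(T)\le\Big(1+\frac{r_i}N\Big)h_iT+\frac{(g_iT)^{\beta+1}}{\beta+1}
\le\Big(1+\frac rN\Big)Q_{h_i,g_i}(T).
\]

\emph{Step 5: lower bound.} Consider any flow of value $T$, and let $n_i$ be the sum
of its loads on the bypasses of type $i$. The bypasses on any path have total length
more than $N$, so $T':=\sum_ir_in_i/N\ge T$. Put $z_i:=r_in_i/(NT')$ and define $h,g$
as in Step 2. The bypasses contribute $hT'$ to the potential.

Every path has one more bypass than junction arcs. So the mean load of the junction
arcs is
\[
\frac{\sum_in_i-T}N=\frac{gT'}M-\frac TN\ge\Big(1-\frac rN\Big)\frac{gT'}M,
\]
where we used $g/M\ge1/r$ and $T\le T'$. By Jensen's inequality, the junction arcs
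contribute at least $(1-r/N)^{\beta+1}(gT')^{\beta+1}/(\beta+1)$. With \eqref{eq:mix}
and the monotonicity of $\Phi$, we obtain
\[
\Phi_N(T)\ge(1-r/N)^{\beta+1}\,\Phi(T).
\]

Now choose $N$ large. Then add $\delta x^\beta$ to the cost of every bypass, which
makes the game a BPR game. This changes $\Phi_N$ by $O(\delta)$ on $J$, so a small
$\delta>0$ gives the required network. \qed

\subsection{Proof of Theorem~\ref{thm:mean}}

We prove both bounds for $P_\Phi$ with an arbitrary $\Phi\in\Pb$. Write
$E_t:=E(e^t)$.

\textbf{Proof of a).} Let $t_0=\ln T_0$ and $t_1=\ln(RT_0)$. Since
$1\le E\le\beta+1$, shifting the interval $[t_0,t_1]$ by $u\ge0$ lowers the integral
of $E_t$ by at most $\beta u$. Therefore
\[
\int_{t_0}^{t_1}\!\int_0^\ell E_{t+u}\,du\,dt\ge
\ell\int_{t_0}^{t_1}E_t\,dt-\frac{\beta\ell^2}2 .
\]
By \eqref{eq:E},
\[
\int_{t_0}^{t_1}\ln P_\Phi(e^t)\,dt\le
\int_{t_0}^{t_1}\big(\ell+\ln E_t-\ell E_t\big)dt+\frac{\beta\ell^2}2 .
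\]
As a function of $E_t$, the integrand is largest at $1/\ell$, where it equals
$\ell-\ln\ell-1=\ln S_\beta$.

\textbf{Proof of b).} By \eqref{eq:E} and Fubini's theorem,
$\mathbb E[\ln P_\Phi]=\ell+\int(w\ln E_t-\ell\bar wE_t)\,dt$. The inequality
$\ln x\le x-1$ at $x=\ell\bar wE_t/w$ gives
\[
w\ln E_t-\ell\bar wE_t\le w\ln(w/\bar w)-(1+\ln\ell)\,w ,
\]
where the right side is $0$ if $w=0$. Integrating proves the first claim.

The density $\bar w$ is the average of the shifts $w(\cdot-u)$ over $u\in[0,\ell]$.
In the normal case, $\int w\ln\big(w/w(\cdot-u)\big)=u^2/(2\sigma^2)$. Convexity of
$-\ln$ bounds $\int w\ln(w/\bar w)$ by the average of these numbers, which is
$\ell^2/(6\sigma^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}

Put $\theta:=1/\ell-1$. Since $\beta/(\beta+1)<\ln(\beta+1)<\beta$, we have
$0<\theta<\beta$. Also $(1+\theta)\lambda^{-\theta}=S_\beta$. For $q>1$ and
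$i\in\mathbb Z$ define
\[
b_i(x):=q^{i\theta}\big(1+(x/q^i)^\beta\big),\qquad
x_i(L):=q^i\big(Lq^{-i\theta}-1\big)_+^{1/\beta}.
\]
If $x_i(L)>0$, it is the load at which $b_i$ takes the value $L$. Let $I(L)$ consist
of the $n_0$ largest integers $i$ with $q^{i\theta}<L$, and put
$X(L):=\sum_{i\in\mathbb Z}x_i(L)$.

We have $x_i(L)=L^{1/\theta}\xi(i\ln q-\theta^{-1}\ln L)$ with
$\xi(u):=e^u(e^{-\theta u}-1)_+^{1/\beta}$. The function $\xi$ is continuous,
vanishes for $u\ge0$, and is at most $e^{(1-\theta/\beta)u}$. So its Riemann sums
converge to $\int\xi$ uniformly in the offset of the grid. Fix $\delta\in(0,1)$.
Choose $q$ close to $1$ and then $n_0$ large, so that with $\omega:=\int\xi/\ln q$,
\begin{equation}\label{eq:riemann}
(1-\delta)\omega L^{1/\theta}\le\sum_{i\in I(L)}x_i(L)\le X(L)
\le(1+\delta)\omega L^{1/\theta}\qquad\text{for all }L>0.
\end{equation}

For a), take $n_0$ parallel arcs with costs $\tau_j:=\inf\{b_i:i\equiv j\bmod n_0\}$.
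These functions are concave in $x^\beta$ and tend to $\tau_j(0)=0$ as $x\to0$. For
$x>0$ the infimum is attained and positive, because $b_i(x)\to\infty$ as
$i\to\pm\infty$. For b), take the $n$ arcs with costs $b_1,\dots,b_n$.

\emph{The equilibrium.} Let $\tilde L$ be the common cost of the used arcs at demand
$T$. In both games every used arc carries the load $x_i(\tilde L)$ for some $i$, and
different arcs have different indices $i$. So $T\le X(\tilde L)$, and
\eqref{eq:riemann} gives
\[
\NE(T)=T\tilde L\ge T\Big(\frac T{(1+\delta)\omega}\Big)^\theta .
\]

\emph{The optimum.} Define $L$ by $(1-\delta)\omega L^{1/\theta}=\lambda T$. In game
a), each $i\in I(L)$ has its own arc, whose cost is at most $b_i$. The same holds in
game b) if $n_0<\theta^{-1}\log_qL\le n+1$. The latter condition holds on an interval
of the form $[T_0,q^{n-n_0}T_0]$.

By \eqref{eq:riemann} we can route the demand with load at most $x_i(L)/\lambda$ on
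the arc of $i\in I(L)$, and no load elsewhere. We use the equality case of
\eqref{eq:jensen} and the identity $\int_0^{x_i(L)}b_i=Lx_i(L)-\int_0^Lx_i$. They give
\[
\SO(T)\le\frac1\lambda\sum_{i\in\mathbb Z}\int_0^{x_i(L)}b_i
=\frac1\lambda\Big(LX(L)-\int_0^LX\Big)
\le\frac{TL}{1+\theta}\cdot\frac{1+(1+2\theta)\delta}{1-\delta}.
\]
Combining the two estimates,
\[
\PoA(T)\ge(1+\theta)\lambda^{-\theta}\Big(\frac{1-\delta}{1+\delta}\Big)^\theta
\frac{1-\delta}{1+(1+2\theta)\delta}.
\]
This is at least $S_\beta-\epsilon$ when $\delta$ is small. \qed

\subsection{Proof of Theorem~\ref{thm:width}}

The class $\Pb$ is invariant under rescaling both axes, so we may assume $RT_0=1$.
Put $c_\rho:=\lambda(1-1/\rho)$. Then $\rho\le\alpha_\beta$ is equivalent to
$c_\rho\le\beta/(\beta+1)$.

\textbf{The comparison function.} Let $1<\rho\le\alpha_\beta$ and $D:=D(\rho)$. We
have $\psi>0$ on $(-\infty,0]$, and $\psi(u)e^{(\beta+1)u}$ increases on $[0,D)$. So
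$G^*:=-\psi'/\psi$ is defined and continuous at all real $u\le D$. By \eqref{eq:psi},
\begin{equation}\label{eq:Gstar}
G^*(u)=\frac1{1-c_\rho e^u}\quad(u\le0),\qquad
G^*(u)=\frac\rho\lambda\exp\int_{u-\ell}^uG^*\quad(0\le u\le D).
\end{equation}
The function $G^*$ is strictly increasing. This is clear for $u\le0$. For $u\ge0$ we
have $(\ln G^*)'(u)=G^*(u)-G^*(u-\ell)$. This difference is positive at $0$. At a
first zero, $G^*$ would be strictly increasing up to that point, which makes the
difference positive. So there is no zero. It follows that $1<G^*<\beta+1$ on
$(-\infty,D)$, and $G^*(D)=\beta+1$ if $D<\infty$.

\textbf{Proof of a).} We prove the claim for every $\Phi\in\Pb$ with $P_\Phi\ge\rho$
on $[1/R,1]$. Normalize $\Phi'(1)=1$ and put $c:=1-\Phi(1)$. By \eqref{eq:E},
$0\le c\le\beta/(\beta+1)$. Convexity gives $\Phi(\lambda)\ge\lambda-c$. So
$\rho\le P_\Phi(1)\le\lambda/(\lambda-c)$, that is, $c_\rho\le c$. In particular,
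$\rho\le\alpha_\beta$.

Let $G(u):=E(e^{-u})$. For $T\ge1$ we have $\Phi'(T)\ge1$, and hence
\[
\Phi(T)\le\Phi(1)+(T-1)\Phi'(T)\le(T-c_\rho)\Phi'(T).
\]
This says that $G\ge G^*$ on $(-\infty,0]$. By \eqref{eq:E}, the assumption reads
\begin{equation}\label{eq:G}
G(u)\ge\frac\rho\lambda\exp\int_{u-\ell}^uG\qquad(0\le u\le\ln R).
\end{equation}
For $0\le u\le\min\{D,\ln R\}$, \eqref{eq:Gstar} and \eqref{eq:G} give
\[
G^*(u)-G(u)\le G^*(u)\Big(1-\exp\int_{u-\ell}^u(G-G^*)\Big)
\le(\beta+1)\int_0^u(G^*-G)_+ .
\]
By Gronwall's lemma, $G\ge G^*$ on this interval too.

Suppose that $\ln R>D$. Then $G(D)=\beta+1$, so the tangent of $V$ at
$y_0=e^{-\beta D}$ passes through the origin. As $V$ is concave and positive, it
coincides with this tangent on $(0,y_0]$. Thus $G=\beta+1$ on $[D,\infty)$. For $u$
slightly larger than $D$,
\[
\int_{u-\ell}^uG\ge\int_{u-\ell}^DG^*+(\beta+1)(u-D)>\int_{D-\ell}^DG^* .
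\]
Now \eqref{eq:G} and \eqref{eq:Gstar} give $G(u)>G^*(D)=\beta+1$. This contradicts
\eqref{eq:E}.

\textbf{Proof of b).} Put $\Phi(T):=\psi(-\ln T)$ for $T\ge1/R$. This defines $V$ on
$[R^{-\beta},\infty)$. Extend $V$ to the left by its tangent at $R^{-\beta}$. Since
$E(1/R)=G^*(\ln R)\in(1,\beta+1]$, the tangent has positive slope and non-negative
intercept. So $\Phi$ is positive and $C^1$, and $V$ is increasing.

For $T\ge1/R$ the function $E(T)=G^*(-\ln T)$ is decreasing with values in
$(1,\beta+1]$. Both factors of $V'(y)=\frac{E-1}\beta\cdot\frac{V(y)}y$ are therefore
positive and non-increasing. Hence $V$ is concave.

On $(0,1/R]$, $\Phi$ is a non-negative combination of $T$ and $T^{\beta+1}$. On
$[1/R,1]$, \eqref{eq:psi} gives
\[
\Phi'(T)=\rho\,\frac{\Phi(\lambda T)}{\lambda T}=\rho\,V\big((\lambda T)^\beta\big),
\]
which is increasing. On $[1,\infty)$ we have $\Phi'=1$. So $\Phi$ is convex and
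belongs to $\Pb$. The last display shows that $P_\Phi=\rho$ on $[1/R,1]$.
Theorem~\ref{thm:curves} now supplies the network.

\textbf{Proof of c).} The function $\Phi(T)=T^{1/\ell}$ lies in $\Pb$ and has
$P_\Phi\equiv S_\beta$. By the proof of a), $D(\rho)=\infty$ for $\rho\le S_\beta$.
For $\rho>S_\beta$, apply the proof of Theorem~\ref{thm:mean}a) to the functions
constructed in b). It gives $D(\rho)\le\beta\ell^2/\big(2\ln(\rho/S_\beta)\big)$. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

The idea is that a loss requires terms of two different degrees to matter at the same
demand, and that each pair of terms can do so only briefly. Write
$\tau_a(x)=\sum_{j=0}^\beta c_{aj}x^j$ and put
\[
X_{aj}:=\frac{c_{aj}\tilde f_a^{\,j+1}}{\NE(T)},\qquad
Y_{aj}:=\frac{c_{aj}(f_a^*)^{j+1}}{\NE(T)},\qquad
\mu_{ajk}:=\frac{c_{aj}(Td_k)^{j+1}}{\NE(T)} .
\]
Then $\sum X_{aj}=1$ and $\sum Y_{aj}=1/\PoA$. Since $B(\tilde f)\le B(f^*)$, we have
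$\sum(X_{aj}-Y_{aj})/(j+1)\le0$. So for each $i\in\{0,\dots,\beta\}$,
\[
1-\frac1\PoA\le\sum_{a,j}(X_{aj}-Y_{aj})\Big(1-\frac{i+1}{j+1}\Big)
\le\beta\sum_a\sum_{j\ne i}(X_{aj}+Y_{aj}).
\]
Multiplying by $X_{bi}$ and summing over $b$ and $i$ gives
\begin{equation}\label{eq:pairs}
1-\frac1\PoA\le\beta\sum_{a,b}\sum_{i\ne j}X_{bi}(X_{aj}+Y_{aj}).
\end{equation}

Let $M:=(K(\beta+1))^{\beta+1}$. We claim that each positive $Z\in\{X_{aj},Y_{aj}\}$
satisfies
\begin{equation}\label{eq:kernel}
Z\le\min\Big\{1,\ \big(Me^{-|\ln\mu_{ajk}|}\big)^{1/\beta}\Big\}
\quad\text{for some $k$ with }\mu_{ajk}>0.
\end{equation}
Let $f\in\{\tilde f,f^*\}$ be the corresponding profile, and let $k$ have the largest
demand among the groups that use $a$ in $f$. Put $\mu:=\mu_{ajk}$ and
$\phi:=f_a/(Td_k)\le K$. Then $Z=\mu\phi^{j+1}\le M\mu$. Since $Z\le1$, we get
$Z\le(M\mu)^{1/\beta}$.

The profile $f$ is an equilibrium either for the costs $\tau_a$ or for the marginal
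costs $(x\tau_a)'$, which lie between $\tau_a$ and $(\beta+1)\tau_a$. In these costs,
group $k$ pays at least $c_{aj}f_a^j$ per unit, and all groups together pay at most
$(\beta+1)\NE(T)$. Hence $\mu\phi^j\le\beta+1$.

If $\mu\le\beta+1$, then $Z\le1\le(M/\mu)^{1/\beta}$. Otherwise $j\ge1$ and
$\phi\le((\beta+1)/\mu)^{1/\beta}$, so that $Z\le(\beta+1)\phi\le(M/\mu)^{1/\beta}$.
This proves \eqref{eq:kernel}.

By \eqref{eq:kernel} and the triangle inequality, each of $X_{bi}X_{aj}$ and
$X_{bi}Y_{aj}$ is at most
\[
\sum_{k,k'}\min\Big\{1,\ \big(M^2e^{-|\ln\mu_{ajk}-\ln\mu_{bik'}|}\big)^{1/\beta}\Big\},
\]
where terms with a vanishing $\mu$ are omitted. The denominators $\NE(T)$ cancel, so
$\ln\mu_{ajk}-\ln\mu_{bik'}$ equals $(j-i)\ln T$ plus a constant. For $i\ne j$, each
term thus has integral at most $2(2\ln M+\beta)$ with respect to $dT/T$. There are at
most $(m(\beta+1)K)^2$ index tuples. The theorem follows from \eqref{eq:pairs} and
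$\PoA-1\le\alpha_\beta(1-1/\PoA)$. \qed

\subsection{Proof of Theorem~\ref{thm:area}}

Put $v(T):=\Phi(T)/T$ and $y=T^\beta$. Comparing the formulas for $B(\tilde f)$ and
$C(\tilde f)$ gives
\[
H(T)=\frac{(\beta+1)v(T)-\Phi'(T)}\beta=V(y)-yV'(y).
\]
So $H$ is continuous and non-decreasing, with $dH=-y\,dV'(y)$ and $0\le H\le v$. Also
$H\le\sum_a\eta_a$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:gap}
\begin{split}
\frac{\NE(T)-\SO(T)}T&=V(y)+\beta yV'(y)-V\big((\beta+1)y\big)\\
&=-\int_y^{(\beta+1)y}\big((\beta+1)y-z\big)\,dV'(z)
=\int_T^{\lambda T}\Big(\Big(\frac{\lambda T}u\Big)^\beta-1\Big)\,dH(u).
\end{split}
\end{equation}

\textbf{Proof of a).} For each $u$ we have
$\int_{u/\lambda}^u\big((\lambda T/u)^\beta-1\big)\,dT/T=1-\ell$. Integrate
\eqref{eq:gap} and apply Fubini's theorem.

\textbf{Proof of b).} For $u\le\lambda T$ we have $\SO(T)/T=v(\lambda T)\ge v(u)$.
The same computation therefore gives
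\begin{equation}\label{eq:window}
\int_{T_0}^{T_1}(\PoA-1)\frac{dT}T\le(1-\ell)\int_{T_0}^{\lambda T_1}\frac{dH}v .
\end{equation}
The bound follows from $v\ge H$.

For optimality take $\Phi(T)=T^{1+\theta}$ with small $\theta>0$. Then
$P_\Phi-1=(1-\ell)\theta+O(\theta^2)$, and $V-yV'$ is proportional to $T^\theta$. The
networks in the proof of Theorem~\ref{thm:curves} approximate $\Phi$ and $\Phi'$, and
hence both quantities. Let $\theta\to0$ and then $T_1/T_0\to\infty$.

\textbf{Proof of c).} We have $H/v\to0$ as $T\to\infty$, since $H$ is bounded and $v$
is unbounded. Integration by parts gives $\int_0^\infty dH/v\le\int_0^\infty
H\,dv/v^2$.

If group $k$ uses $a$ at equilibrium, then
$Td_k\eta_a\le\NE(T)\le(\beta+1)\,T\,v(T)$. So $H(T)$ is at most the sum of those
numbers $d_k\eta_a$ that do not exceed $(\beta+1)v(T)$. Each pair $(a,k)$ with
$d_k\eta_a>0$ thus contributes at most
\[
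d_k\eta_a\int_{d_k\eta_a/(\beta+1)}^\infty\frac{dv}{v^2}=\beta+1
\]
to the last integral. The bound now follows from \eqref{eq:window}. Since
$S_\beta>1$, Theorem~\ref{thm:tight}b) gives games with $K=1$ and area $\Omega(m)$.
\qed

\subsection{Proof of Theorem~\ref{thm:tail}}

Constants $c_1,c_2,\dots$ do not depend on $T$ or on the proportions. Let
$z^\circ\in F(1)$ minimize $\sum_a\gamma_az_a^{\beta+1}$, and put
$f^\circ:=Tz^\circ$. From $B(\tilde f)\le B(f^\circ)$ we obtain
$H(T)\le\sum_a\eta_az^\circ_a$, and this holds for every $T$. The integrand in
\eqref{eq:gap} is at most $\beta$, so
\begin{equation}\label{eq:tailgap}
\NE(T)-\SO(T)\le\beta T\big(H(\lambda T)-H(T)\big)
\le\beta\sum_a\eta_a(f^\circ_a-\tilde f_a).
\end{equation}

Consider the vectors $g=(g_s)$ whose entries sum to zero in each group, and write
$g_a=\sum_{s\ni a}g_s$. Prescribe a sign in $\{-,0,+\}$ for every $g_s$ and every
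$g_a$. The vectors in which each of these numbers is zero or has the prescribed sign
form a polyhedral cone. There are finitely many such cones, and they do not depend on
the demands. Fix a finite generating set for each.

Write $f^\circ-\tilde f=\sum_g\delta_g\,g$ with $\delta_g>0$, using generators of the
cone of its own sign pattern. For each $g$ in this sum, $g_a$ is zero or has the sign
of $f_a^\circ-\tilde f_a$, and $\delta_g|g_a|\le|f^\circ_a-\tilde f_a|$. Moreover,
$\tilde f+\epsilon g$ and $f^\circ-\epsilon g$ are profiles for small $\epsilon>0$.
The optimality conditions for $\tilde f$ and $f^\circ$ give
\[
\sum_ag_a\big(\gamma_a\tilde f_a^\beta+\eta_a\big)\ge0\ge
\sum_ag_a\gamma_a(f^\circ_a)^\beta,
\]
and therefore
\begin{equation}\label{eq:circuit}
\sum_ag_a\gamma_a\big((f_a^\circ)^\beta-\tilde f_a^\beta\big)\le\sum_a\eta_ag_a\le c_1.
\end{equation}
Every term on the left of \eqref{eq:circuit} is non-negative.

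Only generators with $\sum_a\eta_ag_a>0$ contribute positively to
\eqref{eq:tailgap}. For such a $g$, choose $a$ with $g_a>0$. Then
$f^\circ_a>\tilde f_a\ge0$, and \eqref{eq:circuit} yields
\[
\min\{1,\beta\}\,(f^\circ_a)^{\beta-1}(f^\circ_a-\tilde f_a)
\le(f^\circ_a)^\beta-\tilde f_a^\beta\le c_2 .
\]
Hence
\[
\delta_g\le c_3\min\big\{f^\circ_a,\ (f^\circ_a)^{1-\beta}\big\}.
\]
For fixed proportions, $f_a^\circ=Tz_a^\circ$, where $z^\circ_a$ is one of finitely
many positive numbers. So $\delta_g=O(T^{1-\beta})$. For arbitrary proportions and
$T\ge1$, we have $f_a^\circ\le T$, and so $\delta_g\le c_3\max\{1,T^{1-\beta}\}$.

By \eqref{eq:tailgap}, $\NE(T)-\SO(T)$ obeys the same two bounds up to a constant
factor. Finally, every profile has a resource with load at least $T/m$, so
$\SO(T)\ge c_4T^{\beta+1}$ with $c_4>0$. Dividing proves a) and b). \qed

\end{document}
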